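\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\recolor}{\textnormal{\textsc{Recolor}}}

\title{A Short Proof for Fully Dynamic Coloring of Triangle-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi and Yazdanyar proved that, for each fixed $\gamma\in(0,1)$, a fully dynamic
\textbf{triangle-free} graph with $n$ vertices and maximum degree $\Delta$ can be kept properly
colored with $O(\gamma^{-2}\Delta/\ln\Delta)$ colors in $O(\Delta^{\gamma}\log n)$ amortized update
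time against an adaptive adversary, and in $O(\Delta^\gamma)$ time against an oblivious one.

We give a short, self-contained proof of this theorem, with $\gamma^{-1}$ in place of
$\gamma^{-2}$. It rests on a new \textbf{recoloring rule}: a vertex takes a random color, the
neighbors holding that color move to random available colors, and if one of them draws the same
color again, the attempt is dropped and that neighbor is recolored recursively. The analysis uses no
concentration inequality, no local lemma, no encoding of random bits, and no second coloring phase.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A graph of maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors. If it has no
triangles, then far fewer are needed: $O(\Delta/\ln\Delta)$ by a theorem of Johansson~\cite{Joh96},
and $(1+o(1))\Delta/\ln\Delta$ by a theorem of Molloy~\cite{Mol19}. With so few colors, the neighbors
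of a vertex may occupy the whole palette. Hence, when an edge is inserted between two vertices of the
same color, it is not clear that the coloring can be repaired cheaply.

Three concurrent papers took up this dynamic problem. Haeupler and Paramonov~\cite{HP26} maintain an
$O(\Delta/\ln\Delta)$ coloring in roughly $\sqrt n$ update time. Haeupler, Mitrovi\'c, Ramachandran,
Sheu, and Tarjan~\cite{HMRST26} maintain a $6\Delta/\ln\Delta$ coloring in $\widetilde O(\Delta^3)$
update time, as an application of a general dynamic Lov\'asz Local Lemma. Assadi and
Yazdanyar~\cite{AY26} obtain $(1+\eps)\Delta/\ln\Delta$ colors in $O(\Delta^2\log n)$ update time, and
from this derive their main theorem: $O(\gamma^{-2}\Delta/\ln\Delta)$ colors in
$O(\Delta^\gamma\log n)$ update time for any fixed $\gamma\in(0,1)$. We know of no other proof of that
theorem.

The algorithms of~\cite{AY26,HMRST26} both follow Molloy's two-phase plan. The first phase resamples
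whole neighborhoods until a partial coloring satisfies two constraints at every vertex, and the second
colors the vertices left blank. In~\cite{AY26}, one constraint is handled by a tail bound for
negatively associated variables and the other by a Chernoff bound. Convergence is then shown by
compressing the random bits into a log of the execution and decoding that log backwards.

There are shorter proofs of Molloy's bound itself, due to Pirot and Hurley~\cite{PH21},
Martinsson~\cite{Mar21}, and Bernshteyn, Brazelton, Cao, and Kang~\cite{BBCK21}, all based on
Rosenfeld's counting method~\cite{Ros20}. In particular, \cite{PH21} needs only one phase and only
first moments. These proofs reason about a uniformly random coloring of the whole graph, however, and
do not supply an update procedure.

\subsection{Our Contributions}

We reprove the main theorem of~\cite{AY26} (Theorem~2 there), with a better dependence on $\gamma$.

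\begin{mdframed}
\begin{result}\label{res:main}
For each fixed $\gamma\in(0,1)$, a randomized algorithm keeps a fully dynamic triangle-free graph
properly colored with $O(\gamma^{-1}\Delta/\ln\Delta)$ colors. With high probability, its amortized
update time is $O(\Delta^\gamma\log n)$ against an adaptive adversary and $O(\Delta^\gamma)$ against an
oblivious one.
\end{result}
\end{mdframed}

As in~\cite{AY26}, this is derived from a slower algorithm that matches Molloy's bound (Theorem~1
there). Most of the simplification is in this algorithm and its analysis.

\begin{mdframed}
\begin{result}\label{res:base}
For each fixed $\eps\in(0,1]$ and all large enough $\Delta$, a randomized algorithm keeps a fully
dynamic triangle-free graph properly colored with at most $(1+\eps)\Delta/\ln\Delta$ colors. With high
probability, its amortized update time is $O(\Delta^2\log n)$ against an adaptive adversary and
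$O(\Delta^2)$ against an oblivious one.
\end{result}
\end{mdframed}

\paragraph{Our techniques.}
We maintain no invariant other than properness. To color a vertex $v$, we pick a random color $c$ from
a set of lightly loaded colors, and each neighbor $u$ of color $c$ proposes a uniformly random color
from its list $L(u)$ of available colors. This list \emph{includes $c$}. If nobody proposes $c$, the
neighbors move and $v$ takes $c$. Otherwise we recurse on one neighbor that proposed $c$, and then try
again.

Leaving $c$ in the list is what makes the analysis short. Recursing on $u$ erases its color, which
merges $|L(u)|$ colorings into one. But $u$ proposes $c$ with probability $1/|L(u)|$, and the two
factors cancel. Long and short lists are therefore treated alike, and we never have to prove that lists
are long. For a small constant $\delta$, the outcome is that a failed attempt contributes a factor
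$\Delta^{\delta}$ to a union bound over executions, while a successful one contributes
$\Delta^{-3\delta}$. Each failure opens a recursive call and each success closes one, so failures
cannot outnumber successes by much, and long executions are unlikely.

To get Result~\ref{res:main}, we pass the graph through a constant number of deterministic filters,
each of which lowers the maximum degree, and run a single copy of the slower algorithm on the edges
that remain.

\paragraph{Relation to earlier work.}
To our knowledge the recoloring rule and the cancellation above are new. The other ingredients are
borrowed. The load of a color, and the double counting that bounds its average, are
Molloy's~\cite{Mol19}. The sums in Lemma~\ref{lem:round} are \emph{charges} in the sense of Achlioptas,
Iliopoulos, and Sinclair~\cite{AIS19}, and describing an execution by its recursion goes back to
Moser~\cite{Mos09}. The one-phase arguments of~\cite{PH21,Mar21} motivated our rule; Hurley and
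Pirot~\cite{HP23} also study changing the color of a vertex in a random coloring by recoloring only its
neighbors. Handling adaptivity by a union bound over update sequences is from~\cite{HMRST26}. The
degree reduction is that of~\cite{AY26}, who adapted it from Bhattacharya, Chakrabarty, Henzinger, and
Nanongkai~\cite{BCHN18}; the underlying local search is Lov\'asz's~\cite{Lov66}. We only recast it as a
product of colorings, a standard device in distributed coloring (see, e.g., \cite{GHK18}), and choose
the parameters differently. No result of these papers is assumed below.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[b]=\{1,\ldots,b\}$, and $N(v)$ for the current set of neighbors of $v$. A \textbf{partial
coloring} is a map $\varphi\colon V\to[q]\cup\{\perp\}$, where $\perp$ means uncolored. It is
\textbf{proper} if no two adjacent vertices have the same color in $[q]$.

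\paragraph{Dynamic graphs.}
The vertex set is $V=[n]$, the graph starts with no edges, and an update inserts or deletes one edge.
The algorithm is given an integer $\Delta$ with $2\le\Delta\le n$. A sequence of updates is
\textbf{legal} if the graph stays triangle-free and of maximum degree at most $\Delta$ throughout. An
\textbf{oblivious} adversary commits to a legal sequence in advance. An \textbf{adaptive} adversary
builds one while watching the algorithm, including its random choices.

We use a word RAM that can draw a uniform element of $[r]$, for $r\le\Delta$, in constant time.
Neighborhoods are stored in balanced search trees, so an edge can be found, inserted, or deleted in
$O(\log\Delta)$ time, and a neighborhood can be scanned in $O(\Delta)$ time. Constants in time bounds
may depend on $\eps$ and $\gamma$. All our algorithms take $O(n)$ time to initialize.

\paragraph{High probability bounds.}
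We bound the total time of the first $T$ updates (or of all updates, if there are fewer), for every
$T\ge1$, with failure probability at most $2^{-T}$. By a union bound, with probability at least
$1-2^{1-n}$ the bound holds for all $T\ge n$ at once. Under the convention of~\cite{AY26} that there
are $\Omega(n)$ updates, this gives the amortized bounds in Results~\ref{res:main} and~\ref{res:base}.

\section{An $O(\Delta^2\log n)$ Update Time Algorithm}\label{sec:base}

\begin{theorem}[Formal version of Result~\ref{res:base}]\label{thm:base}
For every $\eps\in(0,1]$ there is $\Delta_0(\eps)\ge2$ such that, for $\Delta\ge\Delta_0(\eps)$, a
randomized algorithm maintains a proper $\lfloor(1+\eps)\Delta/\ln\Delta\rfloor$-coloring under legal
updates. For every $T\ge1$, with probability at least $1-\Delta^{-T}$, the first $T$ updates take
$O(T\Delta^2\log n)$ time against an adaptive adversary, and $O(T\Delta^2)$ time against an oblivious
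one.
\end{theorem}

\subsection{Setup}

Let
\[
q:=\Big\lfloor\frac{(1+\eps)\Delta}{\ln\Delta}\Big\rfloor,\qquad
\delta:=\frac{\eps}{12},\qquad m:=\lceil\Delta^{1-\delta}\rceil .
\]
As $\Delta\to\infty$ we have $(\Delta+q)/(q-m)=(1+o(1))\ln\Delta/(1+\eps)$, and
$1/(1+\eps)\le1-\eps/2<1-4\delta$. So we can choose $\Delta_0(\eps)$ such that all
$\Delta\ge\Delta_0(\eps)$ satisfy
\begin{equation}\label{eq:params}
m<q<\Delta,\qquad \Delta^{\delta/2}\ge2,\qquad \frac{\Delta+q}{q-m}\le(1-4\delta)\ln\Delta .
\end{equation}

Let $\varphi$ be a proper partial coloring in which $v$ is uncolored. For each \emph{colored} neighbor
$u$ of $v$, define:
\begin{itemize}
\item its \textbf{list} $L(u)$, the set of colors in $[q]$ that appear on no neighbor of $u$. Note that
$\varphi(u)\in L(u)$.
\item its \textbf{weight} $w(u)$, the number $1/|L(u)|$ rounded up to a multiple of $1/\Delta$. (The
rounding only serves to keep the arithmetic in integers.)
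\end{itemize}
For a color $c$, let $A(c)$ be the set of colored neighbors $u$ of $v$ with $c\in L(u)$, and let
$\rho(c):=\sum_{u\in A(c)}w(u)$ be the \textbf{load} of $c$. The $m$ colors of least load, with ties
broken by index, are \textbf{light} for $v$.

The loads add up to $\sum_u|L(u)|\,w(u)\le\Delta(1+q/\Delta)=\Delta+q$. If $c$ is light, then at least
$q-m$ colors have load at least $\rho(c)$, so~\eqref{eq:params} gives
\begin{equation}\label{eq:light}
\rho(c)\le(1-4\delta)\ln\Delta .
\end{equation}

\subsection{The \textsc{Recolor} Algorithm}

\begin{mdframed}
\begin{algo}\label{alg:base}
Initially every vertex has color $1$. On each update, change the graph and call $\recolor(v)$, where
$v$ is the smaller endpoint of the updated edge.

\medskip\noindent
\textbf{Subroutine} $\recolor(v)$: Set $\varphi(v):=\perp$, and repeat the following \textbf{round}
until it succeeds.
\begin{enumerate}
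\item Pick a color $c$ uniformly from the $m$ colors that are currently light for $v$.
\item Each $u\in N(v)$ with $\varphi(u)=c$ independently proposes a uniformly random $x_u\in L(u)$.
\item If no proposal equals $c$, the round \textbf{succeeds}: set $\varphi(u):=x_u$ for every proposer
$u$, set $\varphi(v):=c$, and return.
\item Otherwise the round \textbf{fails at $u$}, where $u$ is the smallest proposer with $x_u=c$:
discard all proposals and call $\recolor(u)$.
\end{enumerate}
\end{algo}
\end{mdframed}

We regard a round that fails at $u$ as ending as soon as $\recolor(u)$ has uncolored $u$. Thus the
execution is one sequence of rounds, and each round belongs to the innermost open call.

\begin{observation}\label{obs:proper}
At the start and end of every round, $\varphi$ is proper, the open calls have distinct arguments, and
these arguments are exactly the uncolored vertices. In particular, $\varphi$ is a proper coloring of
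all of $V$ whenever an update is finished.
\end{observation}
\begin{proof}
An update can create a conflict only on the updated edge, and one endpoint of that edge is uncolored at
once. Each call uncolors a colored vertex and colors it on returning. It remains to check that a
successful round preserves properness. The proposers all had color $c$, so they are pairwise
nonadjacent, and each moves to a color absent from its neighborhood. After they move, no neighbor of
$v$ has color $c$.
\end{proof}

The next lemma bounds the total probability with which one round can enter a given partial coloring.
It is the only place where we use that the graph has no triangles. Fix the graph and a vertex $v$, and
let $\sigma$ range over the proper partial colorings with $\sigma(v)=\perp$. For a round of
$\recolor(v)$ that starts in $\sigma$, let $P_u(\sigma,\tau)$ be the probability that it fails at $u$
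and ends in $\tau$, and let $P_0(\sigma,\tau)$ be the probability that it succeeds and ends in $\tau$.

\begin{lemma}\label{lem:round}
For every partial coloring $\tau$ and every $u\in N(v)$,
\[
\sum_\sigma P_u(\sigma,\tau)\le\Delta^{\delta-1}
\qquad\text{and}\qquad
\sum_\sigma P_0(\sigma,\tau)\le\Delta^{-3\delta}.
\]
\end{lemma}
\begin{proof}
\textbf{Failure.} Every $\sigma$ with $P_u(\sigma,\tau)>0$ agrees with $\tau$ except at $u$. So all
these $\sigma$ have the same list $L(u)$, and since $\sigma(u)\in L(u)$, there are at most $|L(u)|$ of
them. For the round to fail at $u$, the color $\sigma(u)$ must be picked in Line~1 and then proposed by
$u$ in Line~2. This has probability at most $1/(m|L(u)|)$. The sum is therefore at most
$1/m\le\Delta^{\delta-1}$.

\smallskip
\textbf{Success.} Consider the $\sigma$ with $P_0(\sigma,\tau)>0$; we may assume there is one. The color
picked in Line~1 must be $c:=\tau(v)$. Each such $\sigma$ is determined by its set $S$ of proposers: it
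is obtained from $\tau$ by uncoloring $v$ and giving color $c$ to the vertices of $S$. In particular,
all these $\sigma$ agree outside $N(v)$ and have the same colored vertices. As the graph is
triangle-free, a vertex of $N(v)$ has no neighbor in $N(v)$. Hence all these $\sigma$ give the same
lists to the colored neighbors of $v$, and so the same $A(c)$ and $\rho(c)$. Moreover, $c$ is light and
$S\subseteq A(c)$.

To reach $\tau$, the round must pick $c$, and each $u\in S$ must propose $\tau(u)$. Therefore,
by~\eqref{eq:light},
\[
\sum_\sigma P_0(\sigma,\tau)
\le\frac1m\sum_{S\subseteq A(c)}\ \prod_{u\in S}\frac1{|L(u)|}
=\frac1m\prod_{u\in A(c)}\Big(1+\frac1{|L(u)|}\Big)
\le\frac{e^{\rho(c)}}{m}
\le\frac{\Delta^{1-4\delta}}{\Delta^{1-\delta}}=\Delta^{-3\delta}.\qedhere
\]
\end{proof}

We now multiply these bounds along an execution.

\begin{lemma}\label{lem:rounds}
Fix a legal sequence of at most $T$ updates and an integer $R\ge1$. The probability that
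Algorithm~\ref{alg:base} performs at least $R$ rounds on this sequence is at most
$\Delta^{4T-\delta R/2}$.
\end{lemma}
\begin{proof}
The \textbf{record} of an initial sequence of rounds has one symbol per round: $0$ for a success, and
$u$ for a failure at $u$. Since the updates are fixed, the record determines the stack of open calls and
the moments at which updates begin. It thus determines the graph and the vertex $v$ of the next round.

Consider a record $r$ with $f$ failures and $s$ successes, whose rounds belong to the first $t\le T$
updates. We claim that for every $\tau$,
\begin{equation}\label{eq:record}
\Pr\big(\text{the first $f+s$ rounds have record $r$ and end in $\tau$}\big)
\le\Delta^{t}\cdot\Delta^{(\delta-1)f}\cdot\Delta^{-3\delta s}.
\end{equation}
This is trivial for the empty record (with $t=0$), and we proceed by induction. Suppose that each
partial coloring has probability at most $\mu$ of being the current one, jointly with the record so
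far. Beginning an update uncolors one specified vertex. This map is at most $q$-to-one, so the bound
becomes $q\mu\le\Delta\mu$. A round with symbol $x$ uses fresh randomness, so it turns a bound $\mu$
into $\mu\cdot\max_\tau\sum_\sigma P_x(\sigma,\tau)$. Lemma~\ref{lem:round} now
gives~\eqref{eq:record}.

At most $2T$ vertices are endpoints of updates. All others stay isolated and keep color $1$. This has
two consequences. First, at most $(q+1)^{2T}\le\Delta^{2T}$ partial colorings $\tau$ can occur. Second,
by Observation~\ref{obs:proper}, at most $2T$ calls are open at any time. The number of open calls after
$r$ is $t+f-s$, so if $f+s=R$ then
\[
f-3s=2(f-s)-R\le4T-R .
\]

There are $2^R$ ways to choose which of the first $R$ rounds fail. A choice with $f$ failures is shared
by at most $\Delta^f$ records, because each failure names a neighbor of a vertex determined by the
earlier symbols. Summing~\eqref{eq:record} over these records and over $\tau$, each choice has
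probability at most
\[
\Delta^f\cdot\Delta^{2T}\cdot\Delta^{T+(\delta-1)f-3\delta s}
=\Delta^{3T+\delta(f-3s)}\le\Delta^{3T+4\delta T-\delta R}\le\Delta^{4T-\delta R}.
\]
The lemma follows because $2^R\le\Delta^{\delta R/2}$ by~\eqref{eq:params}.
\end{proof}

\subsection{Concluding the Proof of Theorem~\ref{thm:base}}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Correctness is Observation~\ref{obs:proper}. A round takes $O(\Delta^2)$ time: compute at most $\Delta$
lists from scratch in $O(\Delta)$ time each, add up the loads in $O(q\Delta)$ time, sort them, and draw
the proposals. Every update has at least one round, so it suffices to count rounds.

Against an oblivious adversary, apply Lemma~\ref{lem:rounds} with $R=\lceil10T/\delta\rceil=O(T)$. The
probability of reaching $R$ rounds within the first $T$ updates is at most $\Delta^{-T}$.

Against an adaptive adversary, let $R=\lceil(10T+4T\log_\Delta n)/\delta\rceil=O(T\log n)$, and think
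of the algorithm's randomness as a tape drawn in advance. Call the tape \emph{bad} if, with this tape,
some legal sequence of at most $T$ updates causes at least $R$ rounds. There are at most
$\sum_{j=1}^T\binom n2^j\le n^{2T}$ such sequences. By Lemma~\ref{lem:rounds}, the tape is bad with
probability at most $n^{2T}\cdot\Delta^{4T-\delta R/2}\le\Delta^{-T}$. If it is not bad, then the first
$T$ updates take fewer than $R$ rounds, however the adversary chooses them.
\end{proof}

\section{An $O(\Delta^\gamma\log n)$ Update Time Algorithm}\label{sec:main}

\begin{theorem}[Formal version of Result~\ref{res:main}]\label{thm:main}
There is an absolute constant $C$ such that, for every fixed $\gamma\in(0,1)$ and every $\Delta\ge2$, a
randomized algorithm maintains a proper coloring with at most $(C/\gamma)\cdot\Delta/\ln\Delta$ colors
under legal updates. For every $T\ge1$, with probability at least $1-2^{-T}$, the first $T$ updates take
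$O(T\Delta^\gamma\log n)$ time against an adaptive adversary, and $O(T\Delta^\gamma)$ time against an
oblivious one.
\end{theorem}

The following filter labels the vertices with $b$ labels and passes on only the edges whose endpoints
have the same label.

\begin{lemma}\label{lem:filter}
Let $\eta\in(0,1]$, let $b\ge2$ be an integer, and let $D\ge b$. Given a dynamic graph $G$ whose maximum
degree never exceeds $D$, a deterministic algorithm maintains a labeling $p\colon V\to[b]$ and issues
updates to a dynamic graph $H$ such that:
\begin{enumerate}
\item once an update of $G$ is processed, $H$ consists of the edges $uv$ of $G$ with $p(u)=p(v)$;
\item at all times, $H$ has maximum degree at most $(1+\eta)D/b$ and is a subgraph of the current or the
previous version of $G$;
\item the first $T$ updates of $G$ cause at most $5T/\eta$ updates of $H$ and take
$O((b+\log D)\,T/\eta)$ time.
\end{enumerate}
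\end{lemma}
\begin{proof}
Start with $p\equiv1$, and let $F$ be the set of edges of $G$ whose endpoints currently have the same
label. After each update, while some vertex is incident to more than $(1+\eta)D/b$ edges of $F$,
\emph{move} it: give it a label that is least frequent among its neighbors in $G$. When no such vertex
remains, make $H$ equal to $(V,F)$, performing all deletions before all insertions. Each intermediate
$H$ is a subgraph of the old or the new $H$, so the first two properties hold provided the moves stop.

A move removes $x>(1+\eta)D/b$ edges from $F$ and adds $y\le D/b<x/(1+\eta)$ edges. It therefore
decreases $|F|$ by at least $\eta x/2$. Initially $F$ is empty, and an update of $G$ adds at most one
edge to it. Hence the moves during the first $T$ updates satisfy $\sum x\le2T/\eta$. So the moves stop,
and at most $T+2\sum x\le5T/\eta$ edge changes are made to $F$, and thus to $H$.

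For the running time, we keep the degree of each vertex in $F$, a list of the vertices above the
threshold, and a list of the changes to $F$ during the current update. A move scans one neighborhood and
$b$ counters, in time $O(D)=O(bx)$, for a total of $O(bT/\eta)$. Each update of $G$ and each listed
change takes a further $O(\log D)$ time for search tree operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta:=\gamma/4$, and let $\Delta_0:=\Delta_0(1)$ be the absolute constant from
Theorem~\ref{thm:base}. If $\Delta^\eta<\Delta_0$, then $\Delta$ is bounded in terms of $\gamma$. In
this case we maintain a $(\Delta+1)$-coloring by greedily recoloring one endpoint of each inserted edge,
in time $O(\Delta)=O(1)$. The number of colors is at most
$2\Delta\le(8\ln\Delta_0/\gamma)\cdot\Delta/\ln\Delta$.

Now assume $\Delta^\eta\ge\Delta_0$. Let $b:=\lceil\Delta^\eta\rceil$, and let $k\ge0$ be the largest
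integer with $\Delta/b^k\ge\Delta^\eta$. Then $k\le1/\eta$ and
$\Delta/b^k<b\Delta^\eta\le2\Delta^{2\eta}$. Set $D_i:=(1+\eta)^i\Delta/b^i$ and $d:=\lceil D_k\rceil$.
Then $D_i\ge b$ for $i<k$, and $d\le\Delta$. Since $(1+\eta)^k\le e$, we also have
\begin{equation}\label{eq:d}
\Delta_0\le\Delta^\eta\le d\le4\Delta/b^k\le8\Delta^{2\eta}.
\end{equation}

\begin{mdframed}
\begin{algo}\label{alg:main}
Let $H_0$ be the input graph.
\begin{enumerate}
\item For each $i\in[k]$, run Lemma~\ref{lem:filter} on $H_{i-1}$ with $D=D_{i-1}$, obtaining a labeling
$p_i$ and a dynamic graph $H_i$.
\item Run Algorithm~\ref{alg:base} on $H_k$ with degree bound $d$ and $\eps=1$, obtaining a coloring
$\varphi$.
\item The color of $v$ is the tuple $(p_1(v),\ldots,p_k(v),\varphi(v))$, stored as one integer.
\end{enumerate}
\end{algo}
\end{mdframed}

\noindent\textbf{Correctness.} By the second property in Lemma~\ref{lem:filter}, each $H_i$ is always
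triangle-free and of maximum degree at most $D_i$, so every subroutine receives valid input. Once an
update is processed, the endpoints of an input edge either differ in some $p_i$, or are adjacent in
$H_k$ and so differ in $\varphi$. The coloring is therefore proper. By~\eqref{eq:d}, the number of
colors is at most
\[
b^k\cdot\frac{2d}{\ln d}\le\frac{8\Delta}{\eta\ln\Delta}=\frac{32}{\gamma}\cdot\frac{\Delta}{\ln\Delta}.
\]
We may thus take $C=\max\{32,\,8\ln\Delta_0\}$.

\smallskip
\noindent\textbf{Update time.} The first $T$ input updates cause at most
$M:=\lceil(5/\eta)^kT\rceil=O(T)$ updates of each $H_i$. So the filters take
$O((b+\log\Delta)T)=O(\Delta^\gamma T)$ time in total. By~\eqref{eq:d}, $d^2\le64\Delta^\gamma$. By
Theorem~\ref{thm:base}, with probability at least $1-d^{-M}\ge1-2^{-T}$, the first $M$ updates of $H_k$
take $O(Md^2\log n)=O(T\Delta^\gamma\log n)$ time. Rewriting a tuple costs $O(k)=O(1)$ per changed
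coordinate.

Finally, the filters are deterministic and never read $\varphi$. If the adversary is oblivious, the
updates of $H_k$ are therefore fixed in advance, and the oblivious bound of Theorem~\ref{thm:base}
removes the factor $\log n$.
\end{proof}

\end{document}
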